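\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\cat}{{}^\frown}
\newcommand{\run}{\mathsf{run}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\uh}{\mathbin{\upharpoonright}}

\begin{document}

\title[Cone avoidance in orbits]{Cone Avoidance in Orbits and the Non-Invariance of Superhighness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much computational strength an r.e.\ set is forced to have by
its orbit in the lattice of r.e.\ sets. For bounded reductions we give a
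complete answer: the creative sets form the only orbit with a nonrecursive
weak truth-table lower bound, and the only orbit of nonrecursive sets with a
$\Sigma^0_3$ index set. For Turing reductions we solve the cone avoidance
problem for all sets of cappable degree and all incomplete sets with semilow
complement, extending Miller's theorem on low sets. In fact, the orbit of
such a set escapes every $\Sigma^0_3$ class without recursive members. It
follows that neither the superhigh nor the almost-everywhere dominating
r.e.\ degrees are invariant. Thus Martin's theorem on maximal sets has no
lattice-theoretic analogue for these classes.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

Martin~\cite{Martin} proved that an r.e.\ degree is high exactly when it
computes a function dominating all recursive functions, and exactly when it
contains a maximal set. The last condition mentions only the lattice $\E$ of
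r.e.\ sets under inclusion. So the position of a set in $\E$ can force it to
compute fast-growing functions. Automorphisms are the standard tool for
finding the limits of this phenomenon.

\begin{definition}
Two r.e.\ sets are \emph{automorphic}, written $A\approx B$, if an
automorphism of $\E$ maps $A$ to $B$. The \emph{orbit} of $A$ is
$\{B:B\approx A\}$. A class of r.e.\ degrees is \emph{invariant} if it is the
class of degrees of the members of some union of orbits.
\end{definition}

The high degrees are therefore invariant. So are the high$_n$ and the
non-low$_n$ degrees for $n\geq2$, by Cholak and Harrington~\cite{CH}, while
the non-low degrees are not, by Epstein~\cite{Epstein}.

A set $A$ is \emph{superhigh} if $\emptyset''\leq_{\mathrm{tt}}A'$. Zhao and
Yu characterized superhighness by domination with boundedly limit recursive
thresholds, and Zhao~\cite{Zhao} used this to show that the superhigh r.e.\
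degrees are the degrees of \emph{supermaximal} sets. Supermaximality refers
to indices and is not preserved by automorphisms, since all maximal sets lie
in one orbit~\cite{Soare74}. One may ask whether some genuinely
lattice-theoretic property could take its place.

This is an instance of a general question: which information must be present
in every member of an orbit? Its best-known form is the \emph{cone avoidance
problem}; see \cite{Miller,CholakSurvey}. Given an incomplete r.e.\ set $A$
and a nonrecursive set $C$, is there $B\approx A$ with $C\nleq_TB$? Some
hypothesis on $A$ is needed, because Harrington showed that the creative sets
form an orbit~\cite[Section~XV.1]{Soare87}. Harrington and Soare~\cite{HS}
solved the dual problem for lower cones. For upper cones, the closest earlier
result is the positive answer of Miller~\cite{Miller} for low sets~$A$.

Section~\ref{sec:bounded} settles the problem completely for bounded
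reductions. By Theorem~\ref{thm:creative}, for every nonrecursive r.e.\
set~$A$,
\[
\begin{aligned}
A\text{ is creative}
&\iff(\exists C\text{ nonrecursive})(\forall B\approx A)\;
       C\leq_{\mathrm{wtt}}B\\
&\iff\{e:W_e\approx A\}\text{ is }\Sigma^0_3.
\end{aligned}
\]
Harrington's example is thus the only one. The same holds for Turing
reductions whose use is dominated by a fixed $\emptyset'$-recursive function.

Section~\ref{sec:turing} treats unrestricted Turing reductions. Suppose that
$A$ has cappable degree, or that $A$ is incomplete and has semilow
complement. Theorem~\ref{thm:classes} shows that \emph{every $\Sigma^0_3$
subclass of $2^\omega$ containing the orbit of $A$ has a recursive member}.
Consequently $A$ is automorphic to a set that avoids a prescribed nontrivial
upper cone and is not superhigh (Corollary~\ref{cor:cone}). The second
hypothesis holds for all low sets, so this includes Miller's theorem. The
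first hypothesis reaches into the superhigh degrees, and it answers the
question above: the superhigh r.e.\ degrees are not invariant, and neither
are the almost-everywhere dominating ones (Corollary~\ref{cor:invariant}). We
do not settle Turing cone avoidance for all incomplete sets.

Both theorems come from one construction, given in full in
Section~\ref{sec:construction}. Its setting, in which numbers move on a tree
of guesses about states, is that of the $\Delta^0_3$ automorphism method of
Harrington and Soare~\cite{HS} and Cholak~\cite{Cholak95}. The ordering of
states comes from Soare's Extension Theorem~\cite{Soare74}. Our version
searches for numbers in a given state only when a guess has to be refuted.
This leaves room to attach a finite game to each guess. From each state,
either we can keep a number out of $B$, or we can drive a number into $A$.
The first alternative provides restraint. The second is limited by the
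hypothesis on $A$, through coding arguments in the spirit of Harrington's
theorem.

\subsection{Preliminaries}

Unexplained notation is as in Soare~\cite{Soare87}. By Myhill's theorem, the
creative sets are the $m$-complete r.e.\ sets. An r.e.\ set $A$, or its
degree, is \emph{cappable} if there is a nonrecursive r.e.\ set $Y$ such that
only recursive sets are recursive in both $A$ and $Y$. A set $X$ is
\emph{semilow} if $\{e:W_e\cap X\neq\emptyset\}\leq_T\emptyset'$. For a set
$G$ of binary strings, $[G]$ is the class of sets with an initial segment
in~$G$.

We need one direction of the identification of the noncappable degrees with
the promptly simple degrees; see also \cite[Chapter~XIII]{Soare87}.

\begin{lemma}[Ambos-Spies, Jockusch, Shore, and Soare~\cite{AJSS}]
\label{lem:prompt}
Let $(A_s)$ be a recursive enumeration of $A$, and let $p$ be a recursive
function with $p(s)\geq s$. Suppose that for every infinite $W_j$ there are
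$y,s$ with
\begin{equation}\label{eq:prompt}
  y\in W_{j,s}\setminus W_{j,s-1}
  \quad\text{and}\quad A_s\uh y\neq A_{p(s)}\uh y.
\end{equation}
Then $A$ is not cappable.
\end{lemma}

Automorphisms will be obtained from the following standard criterion.

\begin{lemma}\label{lem:cells}
For $i<2$, let $(U^i_m)_{m\in\omega}$ be a sequence of r.e.\ sets in which
every r.e.\ set occurs, with $U^0_0$ infinite and coinfinite. For
$\nu\in2^{<\omega}$, define the cell
$C^i_\nu=\{x:(\forall m<|\nu|)\;U^i_m(x)=\nu(m)\}$. If $C^0_\nu$ and
$C^1_\nu$ are always both finite or both infinite, then $U^0_0\approx U^1_0$.
\end{lemma}

\begin{proof}
We match two copies of $\omega$. At step $t$, let $i=t\bmod2$ and let $x$ be
the least unmatched number in copy $i$. Take the longest $\nu$ with
$|\nu|\leq t+1$ such that $C^i_\nu$ is infinite and contains $x$. Note that
$|\nu|\geq1$. Match $x$ with an unmatched member of $C^{1-i}_\nu$. For each
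$n$, only finitely many numbers lie in finite cells of length $n$, so
$|\nu|\geq n$ at almost all steps. The resulting permutation maps $U^0_0$
onto $U^1_0$, and each $U^0_m$ onto a finite variant of $U^1_m$. It therefore
induces an automorphism of~$\E$.
\end{proof}

\section{The automorphism construction}\label{sec:construction}

Fix a nonrecursive r.e.\ set $A$ and a uniformly r.e.\ list $(V_e)$ of all
r.e.\ sets with $V_0=A$. Put $A_s=V_{0,s}$. We describe a construction of an
r.e.\ set $B$ in which a few parameters are left open. They will be chosen in
Sections~\ref{sec:bounded} and~\ref{sec:turing}.

There are two copies of $\omega$, called \emph{side $0$} and \emph{side $1$},
whose elements are \emph{balls}. The coordinate $m=2e+i$ \emph{belongs to}
side $i$. On side $i$ it records membership in $V_e$, and on side $1-i$ it
records membership in a set that we enumerate. Coordinate $0$ records $A$ on
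side $0$ and $B$ on side $1$. For \emph{states} $\sigma,\tau\in2^n$, write
$\sigma\leq_i\tau$ if $\sigma(m)\leq\tau(m)$ at the coordinates belonging to
side $i$ and $\sigma(m)\geq\tau(m)$ at the others. Thus $\leq_1$ is the
reverse of $\leq_0$.

\begin{definition}
A \emph{diagram} of \emph{level} $n\geq1$ consists of sets
$D^0,D^1,O^0,O^1\subseteq2^n$ such that $D^i$ is closed downward under
$\leq_i$ and $O^0\cap O^1=\emptyset$. Put $K=D^0\cap D^1$. An
\emph{$i$-move} leads from a state in $K$ to a different state in $K$ by
raising some coordinates belonging to side $i$ from $0$ to $1$.
\end{definition}

A diagram represents the guess that the balls on side $i$ never leave $D^i$
and never come to rest in $O^i$. We respond by keeping the balls on side
$1-i$ inside $D^i$ and moving them out of $O^i$. So $i$-moves happen on side
$i$ through the given enumerations, and we make them on side $1-i$.

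\begin{definition}
Fix a diagram. We classify the states $\sigma\in K$ with $\sigma(0)=0$ by
recursion on the number of zeros in $\sigma$. Such a state is \emph{stable}
if $\sigma\notin O^0$ and every $1$-move from $\sigma$ leads to a safe state.
It is \emph{safe} if it is stable or has a $0$-move to a stable state.
Otherwise it is \emph{exposed}. Let $L$ be the set of exposed states.

The diagram is \emph{sound} if every state in $K\cap O^1$ has a $1$-move and
every state in $(K\cap O^0)\cup(L\setminus O^1)$ has a $0$-move.
\end{definition}

Since $0$-moves compose, and $1$-moves do not affect coordinate $0$, we have:
\begin{enumerate}[label=\textnormal{(E\arabic*)}]
\item A $0$-move from an exposed state leads to an exposed state or to a
state $\tau$ with $\tau(0)=1$.
\item An exposed state outside $O^0$ has a $1$-move to an exposed state.
\end{enumerate}
For each unsound diagram fix a \emph{witness} $(i,\tau)$. This means that
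$\tau\in K\setminus O^{1-i}$ has no $i$-move, and that either $\tau\in O^i$,
or else $i=0$ and $\tau$ is exposed.

The construction has a \emph{plain} mode and a \emph{strict} mode. For each
diagram put
\[
 E^1=O^1,\qquad
 E^0=\begin{cases}
   O^0&\text{in the plain mode},\\
   O^0\cup(L\setminus O^1)&\text{in the strict mode}.
 \end{cases}
\]

We next define the tree. Its nonterminal nodes are gates, sound stations and
tests. Gates and stations carry diagrams, and we write $D^i_\beta$,
$L_\beta$, and so on, for the data at $\beta$.

\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The root is a gate of level $1$ with $D^0=D^1=2^1$ and
$O^0=O^1=\emptyset$.

\item A \emph{gate} $\alpha$ of level $n$ has outcomes $\run<0<1<\cdots$. The
node $\alpha\cat\run$ is a \emph{station} with the same diagram. The outcome
$r$ is used only if at stage $r$ a \emph{request}, also called $r$, is
addressed to $\alpha$. The request has a side $i$ and a \emph{target}
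$\tau\in D^i_\alpha$. If $n=1$, then $\alpha\cat r$ is terminal. If $n>1$,
then coordinate $n-1$ will belong to side $i$ and $\tau(n-1)$ will be $1$. In
this case $\alpha\cat r$ is a gate of level $n$, whose diagram is obtained by
deleting $\{\sigma:\sigma\geq_i\tau\}$ from $D^i_\alpha$.

\item An unsound station is terminal and is called a \emph{trap}. The
successors of a sound station are ordered in type at most $\omega$. They are
one \emph{holding node}, zero or more \emph{coding nodes}, and one or more
\emph{tests}. Holding and coding nodes are terminal.

\item Recursively assign to each level $n$ a pair $(i,\nu)$ with $i<2$ and
$|\nu|\leq n$, so that every pair is assigned to infinitely many levels. A
test that is a successor of a station $\beta$ of level $n$ has outcomes
$\infty<\fin$. Both lead to gates of level $n+1$, with
$D^j=D^j_\beta\times2$ and $O^j=E^j_\beta\times2$ for $j<2$, except that at
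the outcome $\infty$ we add to $O^i$ all extensions of $\nu$ that are not in
$O^{1-i}$.
\end{enumerate}

Each station $\beta$ of level $m+1$ owns an r.e.\ set $Z_\beta$ of balls on
the side to which $m$ does not belong. We let $B$ be the set owned by the
unique station of level $1$. For a station $\beta$ of level $n$, the current
\emph{$\beta$-state} of a ball $x$ on side $i$ is the following string in
$2^n$. Its coordinate $m=2e+i$ says whether $x$ has entered $V_e$. Any other
coordinate $m$ says whether $x$ has entered the set owned by the station of
level $m+1$ along $\beta$. The ball \emph{ends} in a set of $\beta$-states if
its final $\beta$-state lies in that set.

Every ball has a \emph{position} on the tree, initially the root. It is in
the \emph{region} of $\gamma$ if its position is $\gamma$ or an extension of
$\gamma$. Let $f(\gamma)$ be the first stage at which $\gamma$ is accessible.

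Let $\beta$ be the last station along a node $\gamma$, and let $Y$ be a set
of $\beta$-states. Suppose that $\gamma$ has been accessible at $v$ earlier
stages. We say that $\gamma$ \emph{confirms} $(i,Y)$ if $v=0$, or if no ball
$x$ on side $i$ with $f(\gamma)\leq x\leq f(\gamma)+v$ currently has
$\beta$-state in $Y$. Since states converge, we have:
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item If $\gamma$ is accessible infinitely often and confirms $(i,Y)$ each
time, then no ball $x\geq f(\gamma)$ on side $i$ ends in $Y$.
\item If $\gamma$ is accessible finitely often and fails to confirm $(i,Y)$
infinitely often, then some ball $x\geq f(\gamma)$ on side $i$ ends in $Y$.
\end{enumerate}

The parameters left open are the mode, the list of successors of a sound
station, an effective rule by which the station selects a successor, and an
effective rule for \emph{releasing} balls at coding nodes. In the strict
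mode, $\beta$ may select a test only when that test confirms $(0,L_\beta)$.

Stage $s$ consists of four steps. Unspecified choices are made in a fixed
effective way.

\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \emph{Given sets.} Update each $V_e$ to $V_{e,s}$.

\item \emph{Accessible nodes.} Starting at the root, select successors until
a terminal node or a node of length $s$ is reached. The nodes so visited are
\emph{accessible}. A gate selects the least request addressed to it that has
not yet captured a ball, and selects $\run$ if there is none. A test with
pair $(i,\nu)$ selects its $\infty$-successor if that node confirms
$(i,\{\sigma:\sigma\supseteq\nu\})$, and selects $\fin$ otherwise.

If a trap $\lambda$ with witness $(i,\tau)$ is accessible, it issues request
$s$ with side $i$. Let $m\leq|\tau|$ be greatest such that either $m=1$, or
$m-1$ belongs to side $i$ and $\tau(m-1)=1$. The request has target
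$\tau\uh m$ and is addressed to the gate $\alpha$ of level $m$ with
$\alpha\cat\run\subseteq\lambda$.

\item \emph{Sweep.} For each ball $x\leq s$, let $\eta$ be the longest
accessible node with $f(\eta)\leq x$. Move $x$ to $\eta$ if $\eta$ extends,
or lies to the left of, the position of $x$.

\item \emph{Actions.} First make the releases that are due. A release lasts
as long as the ball keeps its position. Then, for each ball $x\leq s$,
repeatedly carry out the first applicable rule below until none applies. Here
$i$ is the side of $x$, $\gamma$ is its position, $\beta$ is the last station
along $\gamma$, and $\sigma$ is its $\beta$-state. If there is no such
station, only (R1) is considered.
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item If $\alpha\cat r\subseteq\gamma$, request $r$ has side $i$ and target
$\tau$, and the $(\alpha\cat\run)$-state of $x$ is $\geq_i\tau$, then $r$
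\emph{captures} $x$: move $x$ to the trap that issued $r$.
\item If $\gamma$ is a trap with witness $(i,\tau)$ and $\sigma>_i\tau$,
change the state to $\tau$.
\item If $i=0$, $\sigma\in L_\beta\setminus O^0_\beta$, and either
$\sigma\in O^1_\beta$ or $x$ is released, make a $1$-move to an exposed
state.
\item If $i=1$, $\gamma$ is a holding node, $\sigma(0)=0$, and $\sigma$ is
not stable but has a $0$-move, make a $0$-move, to a stable state if
possible.
\item Let $\beta'$ be the last sound station along $\gamma$. If the
$\beta'$-state of $x$ is in $E^{1-i}_{\beta'}$, make a $(1-i)$-move in the
diagram of $\beta'$.
\end{enumerate}
\end{enumerate}
States are changed by enumerating $x$ into sets owned by stations along
$\gamma$. The station of level $1$ is sound, so $\beta'$ exists in (R5).

Traps make releases as follows. Suppose that the witness is $(0,\tau)$ with
$\tau\notin O^0$. List without repetition, as $x_0,x_1,\ldots$, the balls on
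side $0$ that are found at the trap in state $\tau$ at the end of a stage.
Once $x_j$ is listed and $j$ has entered $\emptyset'$, release $x_j$ if it is
still at the trap. Other traps release nothing. This completes the
construction.

A ball changes position only by passing to an extension or to a node on the
left. So a ball that leaves the region of a node stays to the left of that
node forever. Also, the position $\gamma$ of $x$ always satisfies
$f(\gamma)\leq x$. For a capture this holds because
$f(\lambda)\leq r<f(\alpha\cat r)\leq x$. Hence each ball changes position
finitely often and enters finitely many sets $Z_\beta$. In particular,
Step~(4) terminates.

\begin{lemma}\label{lem:invariant}
Every rule can be carried out when it is the first applicable one. Moreover,
the following hold at all times for a ball on side $i$ with position
$\gamma$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
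\item Its $\beta$-state is in $D^{1-i}_\beta$ for every sound station
$\beta\subseteq\gamma$.
\item If \textnormal{(R1)} does not apply to it, its $\beta$-state is in
$D^i_\beta$ for every station $\beta\subseteq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\subset\beta^+$ be stations of levels $n$ and $n+1$, and let $n$
belong to side $j$. The gates between them delete states only from $D^j$, and
only states ending in $1$. Thus
\begin{equation}\label{eq:levels}
 D^{1-j}_{\beta^+}=D^{1-j}_\beta\times2,\qquad
 D^j_\beta\times\{0\}\subseteq D^j_{\beta^+}\subseteq D^j_\beta\times2.
\end{equation}
Part (ii) follows by induction on the level, since (R1) applies to any ball
on side $j$ in the region of $\beta^+$ whose state was deleted.

We prove (i) by induction along the construction. Step~(1) lowers states in
$\leq_{1-i}$, so it preserves (i). Rules (R2)--(R5) produce a state in $K$ at
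the last station or the last sound station, so they preserve (i) by
\eqref{eq:levels}. Now let the ball change position, and consider in order
the stations whose regions it enters. There is nothing to check at level $1$.
For the step from $\beta$ to $\beta^+$, the first part of \eqref{eq:levels}
applies if $j=i$. If $j\neq i$, the ball is not in $Z_{\beta^+}$, because it
has never been in the region of $\beta^+$. So the second part applies.

By (i) and (ii), the state in (R5) lies in $K_{\beta'}$, and soundness
provides the move. The move in (R3) exists by (E2). For (R2), let $\rho$
agree with $\sigma$ at the coordinates belonging to side $i$ and with $\tau$
at the others. Then $\rho\leq_i\sigma\in D^i_\beta$ and
$\rho\leq_{1-i}\tau\in D^{1-i}_\beta$, so $\rho\in K_\beta$. As $\tau$ has no
$i$-move, $\rho=\tau$. Hence $\tau$ is reached from $\sigma$ by raising only
coordinates that we control.
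\end{proof}

The \emph{true path} starts at the root and passes from each node to its
leftmost successor that is accessible infinitely often, if there is one. Such
a successor exists at a test. It also exists at a gate, since a gate that
selects $\run$ finitely often receives finitely many requests. So the true
path can end only at a terminal node or a sound station.

\begin{lemma}\label{lem:regions}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\eta$ is accessible finitely often, only finitely many balls enter
its region.
\item If $\gamma$ is on the true path, only finitely many balls are ever to
the left of $\gamma$. Every other ball $x\geq f(\gamma)$ enters the region of
$\gamma$ and stays there.
\item Let $\alpha$ be a gate. If $\alpha\cat r$ is on the true path, then $r$
captures no ball. If $\alpha\cat\run$ is on the true path, every request
addressed to $\alpha$ captures a ball.
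\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on the number of occurrences of $\run$ in $\eta$.
Sweeps bring in finitely many balls. Any other ball enters by being captured
by one of the finitely many requests issued by traps extending $\eta$. Since
the ball comes from outside the region, this request $r$ is addressed to a
gate $\alpha$ with $\alpha\cat\run\subseteq\eta$. Having captured a ball, $r$
is selected only finitely often. By the induction hypothesis for
$\alpha\cat r$, it captures finitely many balls.

For (ii), nodes to the left of $\gamma$ are accessible at only finitely many
stages, so (i) gives the first assertion. Any other ball $x\geq f(\gamma)$ is
in the region of $\gamma$ after the sweep at a stage $s\geq x$ at which
$\gamma$ is accessible. It can leave only to the left. Part (iii) is
immediate from Step~(2).
\end{proof}

\begin{lemma}\label{lem:obligations}
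Let $\beta$ be a station on the true path, and let $i<2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item No ball on side $i$ that enters the region of $\beta$ ends in
$O^i_\beta$.
\item If $\beta$ is sound, no ball on side $1-i$ that stays in the region of
$\beta$ ends in $E^i_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each state in $O^i_\beta$ extends a member of a set $Y$ such that some
$\gamma\subseteq\beta$ confirms $(i,Y)$ whenever it is accessible. The node
$\gamma$ is the $\infty$-successor of a test or, in the strict mode, a test.
A ball $x$ in the region of $\beta$ has $x\geq f(\gamma)$, so (i) follows
from (C1). The sets $E^i$ are inherited along the tree, so a ball violating
(ii) would be subject to (R5) at the end of every sufficiently late stage.
\end{proof}

\begin{lemma}\label{lem:game}
Let $\beta$ be a station on the true path. All states below are
$\beta$-states.
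\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Let $\gamma$ be a coding node of $\beta$, or let $\gamma=\beta$ be a
trap with witness $(0,\tau)$, where $\tau$ is exposed. Suppose that a ball on
side $0$ is at $\gamma$ in an exposed state and stays at $\gamma$. If it is
released there, then it enters $A$.
\item Suppose that a ball on side $1$ stays at the holding node of $\beta$.
Then it eventually enters $B$ or has a safe state there. If it ever has a
safe state there, it never enters $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regions}(iii), (R1) never applies to these balls. By
Lemma~\ref{lem:invariant} and downward closure, their states therefore remain
in $K_\beta$ in Step~(1). So any change in that step is an $i$-move, where
$i$ is the side of the ball.

In (i), we claim that the ball remains exposed until it enters $A$. For
Step~(1) this is (E1). Rules (R2) and (R3) produce exposed states. If the
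condition of (R5) holds, the state lies in $O^1_\beta$, so (R3) takes
precedence. This proves the claim. If the ball were released and ended in an
exposed state, that state would lie in $O^0_\beta$ by (R3). This contradicts
Lemma~\ref{lem:obligations}(i).

In (ii), (R4) turns a safe state into a stable one, and no rule applies to a
stable state. Step~(1) turns a stable state into a safe one. So a safe ball
remains safe, and hence outside $B$. Finally, suppose that the ball ends in
an exposed state. By (R4), this state has no $0$-move. By soundness it lies
in $O^1_\beta$, again contradicting Lemma~\ref{lem:obligations}(i).
\end{proof}

\begin{proposition}\label{prop:main}
Suppose that $A$ is not creative, and that the true path does not end at a
sound station or a coding node. Then one of the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The true path ends at a holding node, and $B$ is recursive.
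\item The true path contains a station of every level, and $B\approx A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The true path does not take a numerical outcome $r$ at the root. Otherwise
almost all balls would reach that node. A ball on side $1$ is outside $B$
while it is there, so it meets every target for its side. A ball on side $0$
meets every target for its side once it enters $A$, and $A$ is infinite. So
$r$ would capture a ball, contrary to Lemma~\ref{lem:regions}(iii).

Suppose that the true path ends at a trap $\lambda$ with witness $(i,\tau)$.
Let $m$ and $\alpha$ be as in Step~(2). The trap issues infinitely many
requests, and each such request $r$ captures a ball $x>r$. When $x$ arrives,
its $\lambda$-state is $\geq_i\tau$. For coordinates below $m$, this is the
condition for capture. At a later coordinate belonging to side $i$, the value
of $\tau$ is $0$. At any other later coordinate, the value for $x$ is $0$,
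since $x$ has never before been in the region of $\alpha\cat\run$. So $x$ is
in state $\tau$ or is put there by (R2).

Almost all balls that are ever at $\lambda$ in state $\tau$ stay at
$\lambda$. Such a ball keeps the state $\tau$ unless it is released. Indeed,
it is not captured again, so a change in Step~(1) would be an $i$-move from
$\tau$. Rules (R3) and (R5) do not apply, since $\tau\notin O^{1-i}_\lambda$.

If $\tau\in O^i_\lambda$, nothing is released, and we contradict
Lemma~\ref{lem:obligations}(i). Otherwise $i=0$, $\tau$ is exposed, and the
list $x_0,x_1,\ldots$ is an infinite recursive sequence. By
Lemma~\ref{lem:game}(i),
\[
  (\forall^\infty j)\;[\,j\in\emptyset'\iff x_j\in A\,].
\]
Thus $A$ is $m$-complete, contrary to our assumption.

Suppose that the true path ends at a holding node. Almost every ball $y$ on
side $1$ comes to stay there. By Lemma~\ref{lem:game}(ii), we can compute
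$B(y)$ by waiting until $y$ enters $B$ or is at that node in a safe state.
This gives (i).

In the remaining case the true path is infinite. A numerical outcome of a
gate deletes the target from a finite set, so each level has finitely many
gates on the path. Hence the path contains a sound station of every level.
Put $U^i_m=V_e$ if $m=2e+i$. Otherwise let $U^i_m$ be the set owned by the
station of level $m+1$ on the true path. Then $U^0_0=A$ and $U^1_0=B$.

Suppose that the cell $C^i_\nu$ is finite. Choose a level $n$, larger than
all its members, to which $(i,\nu)$ is assigned. Since $f(\gamma)\geq|\gamma|$
for all $\gamma$, (C2) shows that the test of this level on the true path has
true outcome $\infty$. At the next station, every extension of $\nu$ lies in
$O^0\cup O^1$. By Lemmas~\ref{lem:regions}(ii) and~\ref{lem:obligations},
only finitely many balls on either side end in $O^0\cup O^1$. So
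$C^{1-i}_\nu$ is finite, and Lemma~\ref{lem:cells} gives $B\approx A$.
\end{proof}

\section{Bounded reductions and creativity}\label{sec:bounded}

The plain mode shows that the orbit of a noncreative set cannot be separated
from the recursive sets by a $\Sigma^0_3$ condition on indices.

\begin{proposition}\label{prop:index}
Let $A$ be an r.e.\ set that is neither recursive nor creative, and let
$P\subseteq\omega$ be $\Sigma^0_3$. There is a recursive function $g$ such
that
\[
  k\in P\Longrightarrow W_{g(k)}\text{ is recursive},\qquad
  k\notin P\Longrightarrow W_{g(k)}\approx A.
\]
\end{proposition}

\begin{proof}
Choose uniformly r.e.\ sets $X_{k,n}$, for $n\geq1$, such that $k\in P$ if
and only if some $X_{k,n}$ is infinite. Given $k$, run the construction in
the plain mode. A sound station has two successors, the holding node on the
left and a test on the right. At stage $s$, a station of level $n$ selects
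its holding node if $|X_{k,n,s}|$ exceeds the number of times it has done so
before. Otherwise it selects the test. Let $W_{g(k)}=B$.

The hypotheses of Proposition~\ref{prop:main} hold. From a sound station of
level $n$, the true path passes to the holding node exactly when $X_{k,n}$ is
infinite. Hence alternative (i) occurs if $k\in P$, and alternative (ii)
occurs if $k\notin P$.
\end{proof}

\begin{theorem}\label{thm:creative}
For every nonrecursive r.e.\ set $A$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $A$ is creative.
\item There is a nonrecursive set $C$ such that $C\leq_{\mathrm{wtt}}B$ for
every $B\approx A$.
\item There are a nonrecursive set $C$ and a function $u\leq_T\emptyset'$
such that every $B\approx A$ computes $C$ with use dominated by $u$.
\item The set $\{e:W_e\approx A\}$ is $\Sigma^0_3$.
\item The set $\{e:W_e\approx A\}$ has a $\Sigma^0_3$ superset that contains
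no index of a recursive set.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is creative, then by Harrington's theorem its orbit is the class of
$m$-complete r.e.\ sets. This gives (ii) and (iv). The implication
(ii)$\Rightarrow$(iii) holds because $\emptyset'$ computes a function
dominating all recursive functions. The implication (iv)$\Rightarrow$(v)
holds because automorphisms preserve recursiveness.

\textnormal{(iii)$\Rightarrow$(v).}
Since $C\leq_TA$, both $C$ and $u$ have recursive approximations. Let $I$ be
the set of $e$ such that
\[
 (\exists d,c)(\forall x,s)(\exists t>s)\;
 \Phi_{d,t}^{W_{e,t}\uh(u_t(x)+c)}(x)\mathord\downarrow=C_t(x).
\]
Then $I$ is $\Sigma^0_3$, and $e\in I$ exactly when $W_e$ computes $C$ with
use at most $u+c$ for some constant $c$. So $I$ witnesses (v).

\textnormal{(v)$\Rightarrow$(i).}
Let $I$ witness (v), and suppose that $A$ is not creative. Apply
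Proposition~\ref{prop:index} to a $\Sigma^0_3$-complete set $P$. The
complement of $P$ is $g^{-1}(I)$ and hence is $\Sigma^0_3$, a contradiction.
\end{proof}

In particular, every noncreative r.e.\ set is automorphic to a set that is
not weak truth-table complete. Moreover, among the orbits of nonrecursive
sets, only the creative orbit has a member of least weak truth-table degree.

\section{Turing cones and the non-invariance of superhighness}
\label{sec:turing}

For a nonrecursive r.e.\ set $C$, the condition $C\leq_TW_e$ is $\Sigma^0_4$
in the index $e$, so Proposition~\ref{prop:index} does not apply to it.
However, $C\leq_TX$ is a $\Sigma^0_3$ condition on the set $X$. The strict
mode handles conditions of this kind. It makes almost every ball outside $B$
eventually safe, so that a true computation from $B$ can eventually be
preserved. The hypothesis on $A$ is used to show that only finitely many
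balls on side $0$ remain exposed.

\begin{theorem}\label{thm:classes}
Let $A$ be an r.e.\ set such that either
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $A$ is cappable, or
\item $A$ is Turing incomplete and $\overline A$ is semilow.
\end{enumerate}
Then every $\Sigma^0_3$ class $\mathcal S\subseteq2^\omega$ that contains the
orbit of $A$ has a recursive member.
\end{theorem}

\begin{proof}
We may assume that $A$ is nonrecursive. In both cases $A$ is not creative.
Write
\[
  \mathcal S=\bigcup_{n\geq1}\bigcap_z[G_{n,z}],
\]
where the sets $G_{n,z}$ are uniformly r.e.\ and
$[G_{n,z+1}]\subseteq[G_{n,z}]$. We run the construction in the strict mode.

Fix a sound station $\beta$ of level $n$. States are $\beta$-states, and a
\emph{$\beta$-stage} is a stage at which $\beta$ selects a successor. A ball
$x$ is \emph{available} to a successor $\eta$ at stage $s$ if
$f(\eta)\leq x\leq s$ and $\eta$ properly extends, or lies to the left of,
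the position of $x$. If a terminal successor is selected, the sweep moves all
available balls to it.

The successors of $\beta$ are ordered as follows, where $h$ is the holding
node, the $t_j$ are tests, and $c$ and the $c_j$ are coding nodes:
\[
\begin{aligned}
 &h<t_0<c_0<t_1<c_1<\cdots&&\text{in case (a)},\\
 &c<h<t_0<t_1<\cdots&&\text{in case (b)}.
\end{aligned}
\]
At a $\beta$-stage $s$, the station selects the leftmost successor that
\emph{requires attention}. A successor that has never been accessible always
does. For the others we use the following rules.

The test $t_j$ requires attention if it confirms $(0,L_\beta)$.

Let $z$ be the number of times $h$ has been accessible. Then $h$ requires
attention if the current $B$ has an initial segment $\rho\in G_{n,z}[s]$,
with $|\rho|\leq s$, such that every ball $y<|\rho|$ on side $1$ that is at
$h$ or available to $h$ is in $B$ or has a safe state.

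In case (a), the node $c_j$ may have an \emph{appointed} ball. The
appointment is cancelled whenever $\beta$ selects a successor to the left of
$c_j$. The node $c_j$ requires attention if it has no appointed ball, some
$y$ has entered $W_j$ since the previous $\beta$-stage, and some exposed ball
$x<y$ on side $0$ is available to $c_j$. If $c_j$ is selected for this
reason, we appoint such an $x$ and release it at $c_j$ at the same stage.

In case (b), we use Robinson's guessing technique; see
\cite[Chapter~XI]{Soare87}. Let $(H_t)$ be a recursive approximation to
$\{e:W_e\cap\overline A\neq\emptyset\}$. We enumerate sets $Q_{\beta,j}$,
whose indices $q(\beta,j)$ are given by the recursion theorem. Balls are
appointed for numbers $j$, and these appointments are never cancelled. Let
$j$ be the least number outside $\emptyset'_s$ that has no appointed ball
outside $A_s$. If an exposed ball on side $0$ is available to $c$, enumerate
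the least such ball $x$ into $Q_{\beta,j}$. Then find the least $t\geq s$
such that $x\in A_t$ or $q(\beta,j)\in H_t$. Such a $t$ exists. If
$x\notin A_t$, then $c$ requires attention and $x$ is appointed for $j$. Once
$j$ has entered $\emptyset'$, the balls at $c$ appointed for $j$ are
released.

This fixes all parameters. In the following claims, $\beta$ is a sound
station of level $n$ on the true path.

\begin{claim}\label{clm:exposed}
If every successor of $\beta$ is accessible only finitely often, then
infinitely many balls on side $0$ end in $L_\beta$.
\end{claim}

\begin{proof}[Proof of the claim]
No successor requires attention at infinitely many $\beta$-stages. So every
successor is accessible at least once, and each $t_j$ fails to confirm
$(0,L_\beta)$ at all late $\beta$-stages. By (C2), some ball $x\geq f(t_j)$
on side $0$ ends in $L_\beta$. The numbers $f(t_j)$ are unbounded.
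\end{proof}

\begin{claim}\label{clm:cappable}
In case \textnormal{(a)}, the true path passes from $\beta$ to $h$ or to a
test.
\end{claim}

\begin{proof}[Proof of the claim]
If the successors to the left of $c_j$ are accessible finitely often, then so
is $c_j$. It remains to rule out that every successor is accessible finitely
often. Assume this. We define a function $p$ for Lemma~\ref{lem:prompt}.

Given $s$, let $s'$ be the first $\beta$-stage $\geq s$. If no coding node of
$\beta$ appoints a ball at $s'$, put $p(s)=s$. If $c_j$ appoints $x$, let
$p(s)$ be the first stage $t\geq s'$ by which $x$ has entered $A$ or left
$c_j$. By Lemma~\ref{lem:game}(i), $p$ is a total recursive function.

Let $W_j$ be infinite. By Lemma~\ref{lem:regions}, almost every ball stays in
the region of $\beta$ and never enters the region of $c_j$ or of a successor
to its left. So by Claim~\ref{clm:exposed}, some fixed ball on side $0$ is
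exposed and available to $c_j$ at all late stages. Hence $c_j$ eventually
appoints a ball $x$ whose appointment is never cancelled. Let $y>x$ be the
number responsible, and let $s$ be the stage at which $y$ entered $W_j$. Then
$x\notin A_s$. If $x$ stays at $c_j$, then $x\in A_{p(s)}$, so
\eqref{eq:prompt} holds for $j$.

The ball $x$ can leave $c_j$ only by moving to the left of $\beta$. Finitely
many balls do so, and each is appointed finitely often. Thus
\eqref{eq:prompt} holds for all but finitely many $j$ with $W_j$ infinite.
For each remaining such $j$, some $y$ enters $W_j$ at a stage $s$ with
$A_s\uh y\neq A\uh y$, since $A$ is nonrecursive. Increasing finitely many
values of $p$ therefore gives \eqref{eq:prompt} for these $j$ as well. By
Lemma~\ref{lem:prompt}, $A$ is not cappable, a contradiction.
\end{proof}

\begin{claim}\label{clm:semilow}
In case \textnormal{(b)}, the true path passes from $\beta$ to $h$ or to a
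test.
\end{claim}

\begin{proof}[Proof of the claim]
Only finitely many balls are appointed for each $j$. Otherwise all of them
lie in $A$, and so do the other members of $Q_{\beta,j}$. Then
$q(\beta,j)\notin H_t$ for all large $t$, which stops the appointments.

Suppose that $c$ is accessible infinitely often. Every $j\notin\emptyset'$
then has an appointed ball outside $A$, since otherwise all late appointments
would be for numbers $\leq j$. If $j\in\emptyset'$, then by
Lemma~\ref{lem:game}(i) each ball appointed for $j$ enters $A$, unless it is
one of the finitely many balls that leave $c$. So for almost all $j$, we have
$j\notin\emptyset'$ exactly when some ball outside $A$ is appointed for $j$.
This gives $\emptyset'\leq_TA$, a contradiction.

Hence $c$ is accessible finitely often, and almost every ball is available to
$c$ at all late stages. Suppose that one of these balls on side $0$ ends in
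$L_\beta$. Then the least exposed available ball on side $0$ is eventually a
fixed ball outside $A$. So $c$ requires attention at all late $\beta$-stages,
a contradiction. Thus only finitely many balls on side $0$ end in $L_\beta$,
and Claim~\ref{clm:exposed} completes the proof.
\end{proof}

\begin{claim}\label{clm:hold}
The node $h$ is on the true path if and only if $B\in\bigcap_z[G_{n,z}]$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $h$ is on the true path. Let $F$ be the finite set of balls on
side $1$ that are less than $f(h)$ or are ever to the left of $h$. Consider a
stage after $f(h)$ at which $h$ is accessible and $B$ has settled on $F$. Let
$\rho\in G_{n,z}$ be the string found at that stage. Every ball $y\notin F$
on side $1$ with $\rho(y)=0$ is safe and is at $h$ after the sweep. It stays
there, and by Lemma~\ref{lem:game}(ii) it never enters $B$. So $\rho$ is an
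initial segment of $B$. This holds for arbitrarily large $z$, and the classes
$[G_{n,z}]$ decrease.

Suppose now that $h$ is not on the true path. By Claims~\ref{clm:cappable}
and~\ref{clm:semilow}, $h$ is accessible a finite number $z$ of times and
requires attention at only finitely many $\beta$-stages. Let $y$ be a ball on
side $1$ that is at $h$, or available to $h$, at all late stages. By
Lemma~\ref{lem:regions}(ii), it stays in the region of $\beta$. Its final
state lies in $K_\beta$ by Lemma~\ref{lem:invariant}, and outside
$O^1_\beta\cup E^0_\beta$ by Lemma~\ref{lem:obligations}. In the strict mode
this union contains $L_\beta$. So $y$ enters $B$ or ends in a safe state. If
$B$ had an initial segment in $G_{n,z}$, then $h$ would therefore require
attention at all late $\beta$-stages. Hence $B\notin[G_{n,z}]$.
\end{proof}

By Claims~\ref{clm:cappable} and~\ref{clm:semilow},
Proposition~\ref{prop:main} applies. In its second alternative we have
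$B\approx A$, and $B\notin\mathcal S$ by Claim~\ref{clm:hold}. This is
impossible, since $\mathcal S$ contains the orbit of $A$. So the first
alternative holds. Then $B$ is recursive, and $B\in\mathcal S$ by
Claim~\ref{clm:hold}.
\end{proof}

The theorem fails for $\Pi^0_3$ classes, since the nonrecursive sets form
such a class.

\begin{corollary}\label{cor:cone}
Let $A$ be an r.e.\ set that is cappable, or incomplete with semilow
complement. For every nonrecursive set $C$ there is $B\approx A$ such that
$C\nleq_TB$ and $B$ is not superhigh.
\end{corollary}

\begin{proof}
We may assume that $C\leq_T\emptyset'$, since no r.e.\ set computes any other
set. Given a recursive approximation to $C$, we have $C\leq_TX$ if and only
if
\[
  (\exists d)(\forall x,s)(\exists t>s)\;
  \Phi^X_{d,t}(x)\mathord\downarrow=C_t(x).
\]
So the cone above $C$ is a $\Sigma^0_3$ class with no recursive member.

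For superhighness we use an observation of Simpson; see \cite{KHN}. Let
$\mathcal H$ be the class of $X$ for which some total truth-table reduction
$\Gamma$ satisfies
\[
  (\forall e,y)\;\neg\bigl[\Gamma^{X'}(e)=y\ \text{ and }\
  \Phi_e^{\emptyset'}(e)\mathord\downarrow=y\bigr].
\]
The condition in brackets is $\Sigma^0_2$, so $\mathcal H$ is $\Sigma^0_3$.
It has no recursive member, because no $\emptyset'$-recursive function is
diagonally non-recursive relative to $\emptyset'$. It contains every
superhigh $X$, since then
$\{e:\Phi_e^{\emptyset'}(e)\mathord\downarrow=0\}\leq_{\mathrm{tt}}X'$. Now
apply Theorem~\ref{thm:classes} to the union of $\mathcal H$ and the cone
above~$C$.
\end{proof}

\begin{corollary}\label{cor:invariant}
An invariant class of r.e.\ degrees with a cappable member is contained
neither in the superhigh degrees nor in a nontrivial upper cone. In
particular, the superhigh r.e.\ degrees and the almost-everywhere dominating
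r.e.\ degrees are not invariant.
\end{corollary}

\begin{proof}
Such a class contains the degrees of all members of the orbit of some
cappable set, so Corollary~\ref{cor:cone} gives the first assertion. There is
a minimal pair of superhigh r.e.\ degrees, by Ng~\cite{Ng} and independently
Shore. There is a cappable almost-everywhere dominating r.e.\ degree, by
Barmpalias and Montalb\'an~\cite{BM}. Finally, every almost-everywhere
dominating degree is superhigh, by Simpson~\cite{Simpson}.
\end{proof}

Thus no property of r.e.\ sets that is preserved by automorphisms of $\E$ can
replace supermaximality in the characterization of the superhigh r.e.\
degrees. We do not know whether Theorem~\ref{thm:classes} holds for every
incomplete r.e.\ set. A positive answer would settle the remaining cases of
the cone avoidance problem.

\end{document}
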